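\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Hei}{\mathbf{H}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\st}{\: :\:}
\newcommand{\dualprod}[2]{\langle {#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert {#1}\rvert}
\newcommand{\Norm}[1]{\lVert {#1}\rVert}
\newcommand{\dif}{\,\mathrm{d}}

\title{Subelliptic Bourgain--Brezis estimates without slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the Bourgain--Brezis estimate of Chanillo and Van Schaftingen for divergence-free $\Leb^1$ vector fields on stratified groups. One integration by parts bounds the potential of the field in terms of an arbitrary base point, and the estimate follows by averaging over this point. The same argument answers their question about higher order conditions on the Heisenberg group.
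\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $n \ge 2$, a function on $\R^n$ with gradient in $\Leb^n$ can be unbounded, so it cannot be integrated against every $\Leb^1$ function. Bourgain and Brezis \cite{BB2004,BB2007} discovered that this obstruction disappears for divergence-free vector fields $F$, which satisfy
\[
 \Bigl\lvert\int_{\R^n} \varphi \cdot F \Bigr\rvert \le C \Norm{F}_{\Leb^1(\R^n)} \Norm{\nabla \varphi}_{\Leb^n(\R^n)}\;.
\]
Van Schaftingen \cite{VS2004} gave an elementary proof by slicing $\R^n$ into hyperplanes, and Chanillo and Van Schaftingen \cite{CVS} extended the inequality to stratified groups. Our purpose is to prove their theorem in a simpler way.

Let $G$ be a connected and simply connected Lie group with identity $e$, whose Lie algebra of left-invariant vector fields is stratified:
\[
 \mathfrak{g}=V_1 \oplus \dots \oplus V_p\;,\qquad [V_1,V_j]=V_{j+1}\;,\qquad V_{p+1}=\{0\}\;.
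\]
Its homogeneous dimension is $Q=\sum_j j \dim V_j$, and $\mathrm{d}x$ denotes a Haar measure. We fix a basis $Y_1,\dotsc,Y_m$ of $V_1$ and write $\nabla_b u=(Y_1u,\dotsc,Y_mu)$. The layer $V_1$ spans the horizontal bundle $T_bG$. Sections $F=\sum_i F_iY_i$ of $T_bG$ and $\varphi$ of $T_b^*G$ are identified with their components $F_i$ and $\varphi^i=\dualprod{\varphi}{Y_i}$. We call $F \in \Leb^1(G;T_bG)$ divergence-free when
\begin{equation}
\label{eqDivFree}
 \int_G F\cdot \nabla_b \psi \dif x=0 \qquad\text{for all } \psi \in C^\infty_c(G)\;.
\end{equation}

\begin{theorem}[Chanillo and Van Schaftingen \cite{CVS}]
\label{thmMain}
There is a constant $C$ such that, for all divergence-free $F \in \Leb^1(G;T_bG)$ and all $\varphi \in C^\infty_c(G;T_b^*G)$,
\[
 \Bigl\lvert\int_G \dualprod{\varphi}{F} \dif x\Bigr\rvert \le C \Norm{F}_{\Leb^1(G)} \Norm{\nabla_b \varphi}_{\Leb^Q(G)}\;.
\]
\end{theorem}

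The proof in \cite{CVS} slices $G$ into cosets of normal subgroups. On each coset, $\varphi$ is split into a bounded part and a part that extends to a Lipschitz function on $G$. This splitting is estimated with Jerison's identities \cite{Jerison}, and the cosets are reassembled by the maximal function theorem. Wang and Yung \cite{WY} later obtained a stronger result by a much longer Littlewood--Paley construction.

We decompose neither $G$ nor $\varphi$. We show instead that a potential of order one of $F$ belongs to $\Leb^{Q/(Q-1)}$. For general $\Leb^1$ data this fails, because the mass may concentrate at a point. Condition \eqref{eqDivFree}, applied to one explicit test function, lets us discount the mass near any base point $z$ when the potential is evaluated at $x$. We then average over $z$, weighting each point by its own contribution to the potential of $\abs{F}$ at $x$, and the resulting integrals can be computed. The tools are the triangle inequality, polar coordinates, Fubini's theorem and H\"older's inequality. No maximal function, singular integral, or inequality of Sobolev, Morrey or Poincar\'e type is used.

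Both steps have antecedents. The integration by parts is the one used by Bousquet and Van Schaftingen \cite{BVS} for Hardy inequalities of the type found by Maz'ya \cite{Mazya}; see \cite{VSY} for groups. In those works the base point is fixed at the singularity of the Hardy weight. The idea that first moments about freely chosen centres, weighted by powers of the local mass, can be summed over all scales is due to Stolyarov \cite{Stolyarov}, in his work on Maz'ya's $\Phi$-inequalities. Long and Zou \cite[Section~2]{LZ} prove a version of it for nested convex bodies, which ends with the same one-dimensional integral as our \eqref{eqMass}. What we add is the weighted choice of the base point, which makes a decomposition into scales unnecessary and leads directly from the Hardy-type computation to Theorem~\ref{thmMain}.

Since we estimate potentials, the regularity theorem of \cite{CVS} for $\Delta_b=\sum_i Y_i^2$ follows without Calder\'on--Zygmund theory.

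\begin{theorem}[Chanillo and Van Schaftingen \cite{CVS}]
\label{thmRegularity}
Let $Q \ge 2$. For every divergence-free $F \in \Leb^1(G;T_bG)$, there is a locally integrable $U$ such that $-\Delta_b U=F$ and
\[
 \Norm{\nabla_b U}_{\Leb^{Q/(Q-1)}(G)} \le C \Norm{F}_{\Leb^1(G)}\;.
\]
\end{theorem}

Section~\ref{sectionPotentials} contains the estimate on potentials, and section~\ref{sectionProof} deduces Theorem~\ref{thmMain} from it. These two sections form the whole proof. Theorem~\ref{thmRegularity} is proved in section~\ref{sectionRegularity}. In section~\ref{sectionHigher}, a change of test function gives the estimate under higher order conditions for the largest possible class of tensors, and settles a problem left open in \cite{CVS}.

\section{Potentials and base points}
\label{sectionPotentials}

We use the following basic facts about $G$ (see \cite[Chapter~1]{FS} and \cite[Chapters~1 and~5]{BLU}). The dilations $\delta_t$ are the automorphisms of $G$ that act on $V_j$ as multiplication by $t^j$. There is a left-invariant distance $d$, for instance the Carnot--Carath\'eodory distance, which induces the topology of $G$ and satisfies $d(\delta_tx,\delta_ty)=t\,d(x,y)$. Its open balls are denoted by $B(x,r)$. The compact unit sphere $\Sigma$ around $e$ carries a finite measure $\sigma$ such that
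\begin{equation}
\label{eqPolar}
 \int_G f\dif x=\int_0^\infty\!\!\int_\Sigma f(\delta_t\theta)\, t^{Q-1}\dif\sigma(\theta)\dif t\;.
\end{equation}

We say that $f$ is \emph{homogeneous of degree $a$} if it is smooth on $G\setminus\{e\}$ and $f\circ\delta_t=t^af$ for all $t>0$. In this case $\abs{f(x)}\le C d(e,x)^a$, and $Y_jf$ is homogeneous of degree $a-1$. For example, let $\ell_i(x)$ be the coordinate of $\exp^{-1}x$ along $Y_i$. It is homogeneous of degree $1$, and $\ell_i(xy)=\ell_i(x)+\ell_i(y)$ by the Baker--Campbell--Hausdorff formula. Hence $Y_i\ell_i=1$, and $Y_j\ell_i=0$ for $j\ne i$. We also fix a function $\chi\in C^\infty_c(B(e,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ on $B(e,\frac14)$.

In this section $Q\ge2$, $q=Q/(Q-1)$, and $K$ is homogeneous of degree $1-Q$. For $F\in\Leb^1(G;T_bG)$ we set $\mathrm{d}\nu=\abs{F}\dif y$ and
\[
 K[F_i](x)=\int_G K(x^{-1}y)F_i(y)\dif y\;,\qquad I(x)=\int_G \frac{\mathrm{d}\nu(y)}{d(x,y)^{Q-1}}\;.
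\]
By \eqref{eqPolar}, $d(\cdot,y)^{1-Q}$ is integrable on $B(y,1)$, and it is at most $1$ elsewhere. So $I$ is locally integrable, and $K[F_i]$ is defined almost everywhere.

\begin{proposition}
\label{propPotential}
If $F\in\Leb^1(G;T_bG)$ is divergence-free and $1\le i\le m$, then
\[
 \Norm{K[F_i]}_{\Leb^q(G)}\le C\Norm{F}_{\Leb^1(G)}\;,
\]
where $C$ does not depend on $F$.
\end{proposition}

The proposition is an immediate consequence of the next two lemmas. The first one is the only place where the divergence is used.

\begin{lemma}
\label{lemmaPointwise}
If $F$ is divergence-free and $I(x)<\infty$, then for every $z\in G$,
\[
 \abs{K[F_i](x)}\le C\int_G \frac{d(y,z)}{d(x,y)+d(x,z)}\,\frac{\mathrm{d}\nu(y)}{d(x,y)^{Q-1}}\;,
\]
where $C$ does not depend on $F$, $x$ or $z$.
\end{lemma}

\begin{proof}
For $z=x$ this is the trivial bound $\abs{K[F_i]}\le CI$. Otherwise, let $R=d(x,z)$ and
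\[
 \kappa(y)=K(x^{-1}y)\;,\qquad \zeta(y)=\chi\bigl(\delta_{1/R}(z^{-1}y)\bigr)\;,\qquad \ell(y)=\ell_i(z^{-1}y)\;.
\]
Since $\zeta$ vanishes near $x$, we can take $\psi=\ell\zeta\kappa$ in \eqref{eqDivFree}. This gives
\begin{equation}
\label{eqSplit}
 K[F_i](x)=\int_G (1-\zeta)\kappa F_i\dif y-\int_G \ell\, F\cdot\nabla_b(\zeta\kappa)\dif y\;.
\end{equation}
Where $\zeta(y)\ne1$, we have $R\le4d(y,z)$, and so
\[
 d(x,y)+d(x,z)\le d(y,z)+2R\le 9\,d(y,z)\;.
\]
As $\abs{\kappa(y)}\le Cd(x,y)^{1-Q}$, the first integral in \eqref{eqSplit} has the required bound. On the support of $\zeta$, we have $R/2\le d(x,y)\le 3R/2$, and homogeneity gives
\[
 \abs{\ell\,\nabla_b(\zeta\kappa)}(y)\le C\,\frac{d(y,z)}{R^Q}\le C'\frac{d(y,z)}{d(x,y)+d(x,z)}\,\frac{1}{d(x,y)^{Q-1}}\;.
\]
This bounds the second integral.
\end{proof}

\begin{lemma}
\label{lemmaAverage}
Let $\nu$ be a finite absolutely continuous measure on $G$, and let $h\ge0$ be measurable. Assume that, for almost every $x$,
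\begin{equation}
\label{eqHypothesis}
 h(x)\le\int_G \frac{d(y,z)}{d(x,y)+d(x,z)}\,\frac{\mathrm{d}\nu(y)}{d(x,y)^{Q-1}}\qquad\text{for all } z\in G\;.
\end{equation}
Then $\int_G h^q\dif x\le 4^Q(Q-1)\,\sigma(\Sigma)\,\nu(G)^q$.
\end{lemma}

\begin{proof}
We may assume that $\nu\ne0$, so that $0<I<\infty$ almost everywhere. Write
\[
 s=d(x,y)\;,\qquad t=d(x,z)\;,\qquad r=d(y,z)\le s+t\;.
\]
By \eqref{eqHypothesis}, $h\le I$, and thus $h^q\le I^{q-2}\cdot hI$. To bound $hI$, we integrate \eqref{eqHypothesis} against $t^{1-Q}\dif\nu(z)$. We obtain
\[
 h(x)^q\le \int_G\int_G I(x)^{q-2}\,\frac{r}{(s+t)(st)^{Q-1}}\dif\nu(y)\dif\nu(z)\;.
\]
The ball $B(y,r)$ is contained in $B(x,2(s+t))$, so
\[
 I(x)\ge \bigl(2(s+t)\bigr)^{1-Q}\,\nu(B(y,r))\;.
\]
We insert this lower bound, using $q-2\le0$ and $(1-Q)(q-2)=Q-2$, and integrate in $x$:
\begin{equation}
\label{eqTriple}
 \int_G h^q\dif x\le 2^{Q-2}\int_G\int_G \nu(B(y,r))^{q-2}\,J(y,z)\dif\nu(z)\dif\nu(y)\;,
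\end{equation}
where
\[
 J(y,z)=\int_G \frac{r}{(s+t)^2}\Bigl(\frac1s+\frac1t\Bigr)^{Q-1}\dif x\;.
\]

By symmetry, it suffices to estimate $J$ on the region $s\le t$. There $\frac1s+\frac1t\le\frac2s$ and $s+r\le2(s+t)$. Polar coordinates around $y$ then give, for $y\ne z$,
\[
 J(y,z)\le 2^{Q+2}\sigma(\Sigma)\int_0^\infty\frac{r}{(s+r)^2}\dif s=2^{Q+2}\sigma(\Sigma)\;.
\]

Finally, fix $y$. Spheres are null sets by \eqref{eqPolar}, so $M(\rho)=\nu(B(y,\rho))$ rises continuously from $0$ to $\nu(G)$. Hence $\nu(\{z\st M(d(y,z))\le\lambda\})=\lambda$ for $0\le\lambda\le\nu(G)$, and
\begin{equation}
\label{eqMass}
 \int_G \nu\bigl(B(y,d(y,z))\bigr)^{q-2}\dif\nu(z)=\int_0^{\nu(G)}\lambda^{q-2}\dif\lambda=(Q-1)\,\nu(G)^{q-1}\;.
\end{equation}
The last two displays and \eqref{eqTriple} give the conclusion.
\end{proof}

\section{Proof of the main theorem}
\label{sectionProof}

It remains to write a function as a potential of its horizontal gradient. This is classical, and for $Q\ge3$ it can be read off from Folland's fundamental solution \cite{Folland}. We include a direct proof, which needs no subelliptic theory.

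\begin{lemma}
\label{lemmaRepresentation}
There are functions $K_1,\dotsc,K_m$, homogeneous of degree $1-Q$, such that for all $u\in C^\infty_c(G)$ and $y\in G$,
\[
 u(y)=\sum_{j=1}^m\int_G K_j(x^{-1}y)\,Y_ju(x)\dif x\;.
\]
\end{lemma}

\begin{proof}
Let $Eu(x)=\frac{\partial}{\partial t}u(\delta_tx)\vert_{t=1}$, and let $w$ be homogeneous of degree $-Q$ with $\int_\Sigma w\dif\sigma=1$. By \eqref{eqPolar},
\[
 \int_G w\,Eu\dif x=\int_\Sigma w(\theta)\int_0^\infty\frac{\partial}{\partial t}u(\delta_t\theta)\dif t\dif\sigma(\theta)=-u(e)\;.
\]
Expand the smooth vector field $E$ in a basis of $\mathfrak g$ adapted to the layers. Since $E$ commutes with dilations, the coefficient of a basis vector in $V_l$ is homogeneous of degree $l$. Such a vector is a linear combination of products $Y_{j_1}\dotsm Y_{j_l}$. Thus $u(e)$ is a finite sum of terms $\int_G\beta\,Y_{j_1}\dotsm Y_{j_l}u\dif x$, where $l\ge1$ and $\beta$ is homogeneous of degree $l-Q$ and independent of $u$.

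If $l\ge2$, then for all $v\in C^\infty_c(G)$,
\begin{equation}
\label{eqParts}
 \int_G\beta\,Y_jv\dif x=-\int_G(Y_j\beta)\,v\dif x\;.
\end{equation}
Indeed, $\beta$ and $Y_j\beta$ are locally integrable, and the cutoff $1-\chi\circ\delta_{1/\varepsilon}$ produces an error $O(\varepsilon^{l-1})$. Applying \eqref{eqParts} $l-1$ times to each term, we get $u(e)=\sum_j\int_G\beta_j\,Y_ju\dif x$ with $\beta_j$ homogeneous of degree $1-Q$. We apply this identity to $x\mapsto u(yx)$ and set $K_j(x)=\beta_j(x^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
If $Q=1$, then $G=\R$, and $F$ is constant and integrable, hence zero. Let $Q\ge2$. The function $y\mapsto\int_G d(x,y)^{1-Q}\abs{\nabla_b\varphi(x)}\dif x$ is bounded, so Lemma~\ref{lemmaRepresentation} and Fubini's theorem give
\[
 \int_G\dualprod{\varphi}{F}\dif y=\sum_{i,j=1}^m\int_G Y_j\varphi^i\;K_j[F_i]\dif x\;.
\]
By H\"older's inequality and Proposition~\ref{propPotential}, each term is bounded in absolute value by $C\Norm{\nabla_b\varphi}_{\Leb^Q(G)}\Norm{F}_{\Leb^1(G)}$.
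\end{proof}

\section{Regularity for the sub-Laplacian}
\label{sectionRegularity}

\begin{proof}[Proof of Theorem~\ref{thmRegularity}]
If $Q\ge3$, then $-\Delta_b$ has a fundamental solution $\Gamma$ that is homogeneous of degree $2-Q$ \cite[Theorem~2.1]{Folland}. The function
\[
 U(x)=\int_G\Gamma(y^{-1}x)F(y)\dif y
\]
is locally integrable and solves $-\Delta_bU=F$. By \eqref{eqParts} and Fubini's theorem, $Y_jU_i=K[F_i]$ with $K(x)=(Y_j\Gamma)(x^{-1})$, and Proposition~\ref{propPotential} applies.

If $Q=2$, then $G=\R^2$. We argue in the same way with $\Gamma(x)=-\frac1{2\pi}\log\abs{x}$, using the kernel $\Gamma(x-y)-\Gamma(y)$ for $\abs{y}>1$ so that the integral defining $U$ converges.
\end{proof}

\section{Conditions of higher order}
\label{sectionHigher}

For $\alpha\in\{1,\dotsc,m\}^k$, write $Y_\alpha=Y_{\alpha_1}\dotsm Y_{\alpha_k}$. These operators may satisfy linear relations. Let $W_k$ be the space of tensors that respect them:
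\[
 W_k=\Bigl\{\omega\in\R^{m^k}\st \omega\cdot\tau=0\text{ whenever }\sum_\alpha\tau_\alpha Y_\alpha=0\Bigr\}\;.
\]

\begin{theorem}
\label{thmHigher}
Let $Q\ge2$ and $k\ge1$. Assume that $F\in\Leb^1(G;\R^{m^k})$ satisfies
\begin{equation}
\label{eqHigher}
 \int_G\sum_\alpha F_\alpha\,Y_\alpha\psi\dif x=0\qquad\text{for all }\psi\in C^\infty_c(G)\;.
\end{equation}
Then, for all $\varphi\in C^\infty_c(G;W_k)$,
\[
 \Bigl\lvert\int_G\varphi\cdot F\dif x\Bigr\rvert\le C_k\Norm{F}_{\Leb^1(G)}\Norm{\nabla_b\varphi}_{\Leb^Q(G)}\;.
\]
\end{theorem}

This is proved in \cite{CVS} for symmetric tensors $\varphi$. These lie in $W_k$, as one sees by applying a relation to $(\sum_i\xi_i\ell_i)^k$ for $\xi\in\R^m$. The space $W_k$ cannot be enlarged. Indeed, if $\sum_\alpha\tau_\alpha Y_\alpha=0$, then $F=f\tau$ satisfies \eqref{eqHigher} for every $f\in\Leb^1(G)$. If moreover $\omega\cdot\tau\ne0$, the estimate for $\varphi=u\omega$ would imply the false inequality $\Norm{u}_{\Leb^\infty}\le C\Norm{\nabla_bu}_{\Leb^Q}$.

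\begin{proof}[Proof of Theorem~\ref{thmHigher}]
It suffices to treat $\varphi=u\omega$, with $u\in C^\infty_c(G)$ and $\omega$ in a fixed basis of $W_k$.

We first find a substitute for $\ell_i$. If $P$ is a polynomial in exponential coordinates that is homogeneous of degree $k$, then each $Y_\alpha P$ is constant. Let $W$ be the space of the tensors $(Y_\alpha P)_\alpha$ obtained in this way. Take $\tau$ orthogonal to $W$, and set $D=\sum_\alpha\tau_\alpha Y_\alpha$. Then $DP(e)=0$ for every homogeneous polynomial $P$: by the choice of $\tau$ if the degree is $k$, and by scaling otherwise. So $D$ vanishes at $e$, and $D=0$ by left invariance. Thus $\tau$ is orthogonal to $W_k$, which shows that $W_k\subset W$. We can therefore choose $P$, homogeneous of degree $k$, with $Y_\alpha P=\omega_\alpha$ for all $\alpha$.

With $R$, $\zeta$ and $\kappa$ as in the proof of Lemma~\ref{lemmaPointwise}, we now use $\psi(y)=P(z^{-1}y)\zeta(y)\kappa(y)$ in \eqref{eqHigher}. By the Leibniz rule, $Y_\alpha\psi-\omega_\alpha\zeta\kappa$ is a sum of terms in which $j\ge1$ derivatives fall on $\zeta\kappa$ and $k-j$ fall on $P$. Each term is supported in $B(z,R/2)$, where it is bounded by
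\[
 C\,d(y,z)^jR^{1-Q-j}\le C\,d(y,z)R^{-Q}\;.
\]
This is the bound used for the second integral in \eqref{eqSplit}. Hence Lemma~\ref{lemmaPointwise} holds with $\omega\cdot F$ in place of $F_i$. Lemma~\ref{lemmaAverage} gives $\Norm{K[\omega\cdot F]}_{\Leb^q}\le C\Norm{F}_{\Leb^1}$, and we conclude as in section~\ref{sectionProof}.
\end{proof}

On the Heisenberg group $\Hei^1$, with $X=Y_1$, $Y=Y_2$ and $T=[X,Y]$, the operators $X^2$, $XY$, $YX$ and $Y^2$ are linearly independent, so $W_2$ contains all tensors. Suppose that $f_1,\dotsc,f_4\in\Leb^1(\Hei^1)$ satisfy
\[
 Tf_1+X^2f_2+Y^2f_3+(XY+YX)f_4=0
\]
in the sense of distributions. This is \eqref{eqHigher} with $F_{11}=f_2$, $F_{22}=f_3$, $F_{12}=f_4-f_1$ and $F_{21}=f_4+f_1$. Since $2f_1=F_{21}-F_{12}$, Theorem~\ref{thmHigher} gives, for all $u\in C^\infty_c(\Hei^1)$,
\[
 \Bigl\lvert\int_{\Hei^1}uf_1\dif x\Bigr\rvert\le C\sum_{i=1}^4\Norm{f_i}_{\Leb^1(\Hei^1)}\,\Norm{\nabla_bu}_{\Leb^4(\Hei^1)}\;,
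\]
that is, $f_1\in\dot{\mathrm S}^{-1,4/3}(\Hei^1)$. This is a positive answer to Open problem~2 in the arXiv version of \cite{CVS}. The necessity of the symmetry assumption is also listed as open in \cite[\S3.5]{VS2014}, and we know of no earlier answer.

\begin{thebibliography}{99}

\bibitem{BLU}
A. Bonfiglioli, E. Lanconelli and F. Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, Berlin, 2007.

\bibitem{BB2004}
J. Bourgain and H. Brezis, \emph{New estimates for the Laplacian, the div--curl, and related Hodge systems}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 539--543.

\bibitem{BB2007}
J. Bourgain and H. Brezis, \emph{New estimates for elliptic equations and Hodge type systems}, J. Eur. Math. Soc. \textbf{9} (2007), 277--315.

\bibitem{BVS}
P. Bousquet and J. Van Schaftingen, \emph{Hardy--Sobolev inequalities for vector fields and canceling linear differential operators}, Indiana Univ. Math. J. \textbf{63} (2014), 1419--1445.

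\bibitem{CVS}
S. Chanillo and J. Van Schaftingen, \emph{Subelliptic Bourgain--Brezis estimates on groups}, Math. Res. Lett. \textbf{16} (2009), 487--501; arXiv:0712.3730.

\bibitem{Folland}
G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. \textbf{13} (1975), 161--207.

\bibitem{FS}
G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Mathematical Notes, vol.~28, Princeton University Press, 1982.

\bibitem{Jerison}
D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem{LZ}
Z. Long and W. Zou, \emph{Critical nonlinear potential inequalities: path testing and anisotropic cancellation}, arXiv:2611.41381 (2026).

\bibitem{Mazya}
V. Maz'ya, \emph{Estimates for differential operators of vector analysis involving $L^1$-norm}, J. Eur. Math. Soc. \textbf{12} (2010), 221--240.

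\bibitem{Stolyarov}
D. Stolyarov, \emph{Fractional integration of summable functions: Maz'ya's $\Phi$-inequalities}, arXiv:2109.08014 (2021).

\bibitem{VS2004}
J. Van Schaftingen, \emph{Estimates for $L^1$-vector fields}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 181--186.

\bibitem{VS2014}
J. Van Schaftingen, \emph{Limiting Bourgain--Brezis estimates for systems of linear differential equations: theme and variations}, J. Fixed Point Theory Appl. \textbf{15} (2014), 273--297.

\bibitem{VSY}
J. Van Schaftingen and P.-L. Yung, \emph{Limiting Sobolev and Hardy inequalities on stratified homogeneous groups}, Ann. Fenn. Math. \textbf{47} (2022), 1065--1098.

\bibitem{WY}
Y. Wang and P.-L. Yung, \emph{A subelliptic Bourgain--Brezis inequality}, J. Eur. Math. Soc. \textbf{16} (2014), 649--693.

\end{thebibliography}

\end{document}
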